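\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title{Fast Switching Without Ergodicity:\\ An Open-Book Averaging Limit in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

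\begin{document}
\maketitle

\begin{abstract}
We prove an averaging principle for a diffusion in $\R^d$ whose drift and scalar diffusivity are driven by a fast finite-state chain with position-dependent rates. No ergodicity is assumed. The rates, divided by the diffusivities, are arbitrary bounded subanalytic functions. Ergodic classes may split, merge or become transient as the position varies, and different rates may vanish to different orders.

From every starting point outside a set of codimension two, the process converges to a diffusion on an open book whose pages are the ergodic classes. For this class of rates, this solves the multidimensional problem formulated by Freidlin and Koralov, who treated a single splitting into two classes in dimension one.

The gluing conditions come from a multiscale boundary-layer corrector. Besides Kirchhoff conditions, they may contain jumps at a finite rate in local time and instantaneous jumps out of a page. In general they are not determined by the invariant measures of the chain. For Lipschitz rates that are not subanalytic, the limit need not exist.
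\end{abstract}

\section{Introduction}

Averaging replaces a fast variable by its equilibrium. When the fast motion has a unique invariant law for each value of the slow variable, this is a classical limit theorem \cite{Khas,Kurtz}. When it has several, the limit must also record which one is currently selected. If their number changes with the slow variable, one needs a rule for the selection at the places where it changes.

We study this question for the process $(Z^\eps,I^\eps)$ on $\R^d\times\{1,\dots,n\}$ with generator
\begin{equation}\label{eq:gen}
(A_\eps f)_i=D_i(z)\Delta_af_i+V_i(z)\cdot\nabla f_i+\frac1\eps\sum_{j=1}^nQ_{ij}(z)f_j,
\qquad \Delta_a=\sum_{k,l}a^{kl}(z)\partial_k\partial_l ,
\end{equation}
where each $Q(z)$ is a Markov generator. Analytically, $\eps\to0$ is the fast-reaction limit of a linear reaction--diffusion system, with neither detailed balance nor irreducibility.

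For chains with a fixed decomposition into classes, see \cite{YZ}. Goddard, Ottobre, Painter and Souttar \cite{GOPS} drive an ordinary differential equation by a chain with several invariant laws and obtain a random differential equation. Limits on graphs produced by a fast discrete component appear already in \cite{FW}, and \cite{Freidlin} describes the general programme of following the slow motion on the simplex of invariant measures.

The closest result is due to Freidlin and Koralov \cite{FK}. They formulate the problem in $\R^d$, for a chain that is ergodic outside a domain and has several classes inside it. They predict that for $d>1$ the limit lives on an open book, with gluing conditions on the bifurcation surface. They prove convergence for $d=1$, when the noise does not depend on the label, one class splits into two, and all rates between the two classes vanish at the same speed. Their gluing weights are the limiting invariant masses of the classes. To our knowledge the case $d>1$ has remained open, as has the case of general bifurcations in any dimension.

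Our approach starts from an idea of Marconi \cite{Marconi}, who derives a Kirchhoff law on a prescribed open book from switching confined to a shrinking collar. He corrects test functions by solving a non-symmetric ordinary differential system in the normal variable. The remaining errors are controlled by an occupation estimate in $L^1(dr)$, where $r$ is the distance to the binding. We follow this scheme, but the corrector requires a new analysis. In \cite{Marconi} the rates are a scalar multiple of one irreducible matrix, and coercivity makes the corrector small. Here there may be several nested layers on each side of the interface, the corrector can be of order one, and its lower-order terms can decide the limit.

We therefore expand the normal derivative of the corrector to all orders in $\eps$. This matrix is the generator of the label observed in local time at the interface. The expansion, together with the maximum principle, forces its resolvent to converge, and the limit supplies the gluing conditions. They have the form
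\begin{equation}\label{eq:glue}
f_c=\sum_bp_{cb}\,\varphi_b,\qquad
\sum_cw_{bc}\,\partial_rf_c+\sum_{b'}G_{bb'}\,\varphi_{b'}=0 .
\end{equation}
Here $c$ runs over the pages at a point of the binding, and $b$ over finitely many \emph{sheets} of the binding, on which $f$ has values $\varphi_b$. The $w_{bc}$ are Kirchhoff weights. The Markov generator $G$ changes the sheet at a finite rate in local time, as for snapping out Brownian motion \cite{Lejay}. The $p_{cb}$ give the sheet reached from page $c$. Some pages cannot be entered from any sheet, and are left on first contact with the binding.

Our main result, Theorem~\ref{thm:main}, establishes convergence in path space to this diffusion whenever the functions $Q_{ij}/D_i$ are bounded and subanalytic. The dimension, the class structure and the orders of vanishing are unrestricted. The rates may be discontinuous and the bifurcation set may be singular. For the two-class splitting of \cite{FK}, we obtain their weights in every dimension, without assuming equal orders of vanishing. An explicit three-state example shows that the additional terms in \eqref{eq:glue} do occur.

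Some restriction on the rates is necessary, since Lipschitz rates can prevent convergence (Remark~\ref{rem:fail}). Our hypothesis does, however, exclude the non-power degenerations allowed in dimension one by \cite{FK}. We also do not treat the case without noise, or an anisotropy $a$ that depends on the label.

Section~\ref{sec:geo} constructs the open book and separates the time scales near the binding. Section~\ref{sec:target} solves the limiting transmission problem, and Section~\ref{sec:tight} contains the tightness and occupation bounds. The corrector and the gluing coefficients are built in Section~\ref{sec:corr}. Section~\ref{sec:conv} proves convergence and gives the examples. The asymptotic expansion is proved in the appendix.

\subsection{Notation}
\begin{itemize}
\item Functions of the label are column vectors with the maximum norm, and laws are row vectors. A prime on a function of $r$ denotes $\partial_r$.
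\item Constants $C$ do not depend on $\eps$, but may depend on the chart or compact set under discussion. We write $O(\eps^\infty)$ for a quantity that is $O(\eps^J)$ for every $J$.
\item A \emph{power-log sum} is a finite linear combination of the functions $\eps^\gamma(\log\eps)^k$, with $\gamma$ rational and $k\ge0$ an integer.
\item A subset of $\R^d$ is \emph{thin} if it is covered by countably many smooth submanifolds of codimension at least two. For $d=1$ this means that it is empty.
\end{itemize}

\section{The geometry of the rates}\label{sec:geo}

The following hypothesis is in force throughout.

\begin{assumption}\label{ass}
The symmetric matrix $a$ is real-analytic, bounded and uniformly positive definite. The coefficients $D_i,V_i$ are smooth and bounded, and $\inf D_i>0$. The functions
\[
M_{ij}(z):=Q_{ij}(z)/D_i(z)
\]
are bounded and have subanalytic graphs.
\end{assumption}

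For constant $D_i$, this includes all bounded semialgebraic rates. Examples are rates built from polynomials by maxima, minima, rational powers and indicators of polynomial inequalities.

\subsection{Pages and the open book}

On each side of an analytic hypersurface we use Fermi coordinates $(y,r)$, $r\ge0$, for the metric $a^{-1}$. They are analytic. In these coordinates $\Delta_a$ is the sum of $\partial_r^2$, a second-order operator in $y$ alone, and first-order terms.

\begin{lemma}\label{lem:strat}
There are a closed null set $\Sigma$ and a closed thin set $\Sigma'\subset\Sigma$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item On each component of $\cO:=\R^d\setminus\Sigma$, each $M_{ij}$, $i\ne j$, is analytic and is either positive or identically zero.
\item $\Gamma:=\Sigma\setminus\Sigma'$ is an analytic hypersurface, closed in $\cU:=\R^d\setminus\Sigma'$.
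\item Near each point of $\Gamma$, on each side, every nonzero off-diagonal entry has the form $r^{\alpha_{ij}}c_{ij}(y,r^{1/m})$. Here $m\ge1$ and $m\alpha_{ij}\ge0$ are integers, and $c_{ij}$ is analytic and positive up to $r=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a locally finite analytic Whitney stratification on whose strata all entries are analytic and have constant sign \cite{DM}. Let $\Sigma$ and $\Sigma'$ be the unions of the strata of codimension at least one and at least two.

Puiseux's theorem with parameters \cite{Paw} states the following. If $F(y,r)$ is bounded, subanalytic and analytic for $r>0$, then for some $m$ the function $F(y,\rho^m)$ extends analytically across $\rho=0$, for $y$ outside a closed subanalytic set of lower dimension. Apply this in each chart and factor out the largest power of $\rho$. Add to $\Sigma'$ the points near which (iii) fails. They lie in the exceptional sets or in the zero sets of the leading coefficients, so they form a thin set.
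\end{proof}

We shall enlarge $\Sigma'$ twice more in this way, and call this \emph{discarding a thin set}. The points near which a given property holds form an open set, so the enlarged $\Sigma'$ remains closed.

The ergodic classes $c\subset\{1,\dots,n\}$ are constant on each component of $\cO$. A \emph{page} is a component together with one of its classes. Let $\nu^c(z)$ be the invariant law of $M(z)$ on $c$, and let $h^c_i(z)$ be the probability of absorption in $c$ from $i$. The projection onto $\ker M$ along the range of $M$ is $\sum_ch^c\nu^c$. The invariant law of $Q$ on $c$ is $\mu^c_i\propto\nu^c_i/D_i$. Set
\[
\bar g_c=\sum_i\mu^c_ig_i,\qquad \bar L_c=\bar D_c\Delta_a+\bar V_c\cdot\nabla .
\]
Let $e_c$ be orthonormal vectors indexed by the subsets of $\{1,\dots,n\}$. We identify the point $(z,c)$ of a page with
\begin{equation}\label{eq:embed}
\bigl(z,\;(\operatorname{dist}(z,\Sigma)\wedge1)\,e_c\bigr).
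\end{equation}
The \emph{open book} $\cM$ is the closed set formed by these points and $\Sigma\times\{0\}$.

\subsection{Time scales in a collar}

The next lemma is Kato's reduction process \cite{Kato}, used for Markov chains in \cite{CWSC}, with $y$ as a parameter.

\begin{lemma}\label{lem:block}
After discarding a thin set, the following holds near each point of $\Gamma$, on each side. There is an invertible real matrix $S$, analytic in $(y,r^{1/m})$ up to $r=0$, such that
\begin{equation}\label{eq:block}
S^{-1}MS=\operatorname{diag}(r^{\theta_1}B_1,\dots,r^{\theta_L}B_L,0),\qquad \theta_l\in m^{-1}\mathbb Z_{\ge0}.
\end{equation}
The $B_l$ are analytic in the same variables, and $B_l(y,0)$ has spectrum in $\{\operatorname{Re}\le0\}\setminus\{0\}$. In the zero block, the columns of $S$ are the $h^c$ and the rows of $S^{-1}$ are the $\nu^c$.
\end{lemma}

\begin{proof}
Put $\rho=r^{1/m}$. Consider an analytic family $T(y,\rho)$ such that $e^{tT}$ is bounded uniformly in $t\ge0$, real $y$ and $\rho>0$. The family $M$ is an example. If $T\not\equiv0$, write $T=\rho^kT_1$ with $T_1(\cdot,0)\not\equiv0$, and discard the zero set of $T_1(\cdot,0)$.

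At a remaining point $y_0$, the nonzero matrix $T_1(y_0,0)$ generates a bounded semigroup. It is therefore not nilpotent, and its spectrum lies in $\{\operatorname{Re}\le0\}$. The Riesz projection for its nonzero eigenvalues splits $T$ analytically near $(y_0,0)$. One part is a block $\rho^kB$ as required, and the other is a smaller family with a bounded semigroup. Induction gives \eqref{eq:block}.

For $r>0$ the projection onto the zero block is $\sum_ch^c\nu^c$, which thus extends analytically to $\rho=0$. Its rows indexed by $c$ equal $\nu^c$, and it maps $\one_c$ to $h^c$. So these vectors extend as well and can be used in $S$.
\end{proof}

Call a function on $\cO$, or on the pages, \emph{regular} if it is smooth and, locally on each side of $\Gamma$,
\begin{itemize}
\item it extends continuously to $r=0$ together with all its $y$-derivatives, and
\item each of its derivatives is $O(r^{-C})$ for some $C$.
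\end{itemize}
By Lemma~\ref{lem:block}, the functions $h^c$, $\nu^c$, $\bar D_c$ and $\bar V_c$ are regular. Moreover $\partial_r^jh^c=O(r^{1/m-j})$ for $j\ge1$.

\section{The target transmission problem}\label{sec:target}

At $y\in\Gamma$, let $c$ range over the incident pages, with the two sides counted separately. \emph{Gluing data} consist of a locally constant finite set of sheets $b$, a smooth Markov generator $G(y)$ on this set, and smooth functions $p_{cb},w_{bc}\ge0$. We require that $\sum_bp_{cb}=1$ and that the sum of $w_{bc}$ over the pages of either side equals one. We also require that each $w_{bc}$ is locally either zero or positive, and that
\begin{equation}\label{eq:consistent}
w_{bc}>0\quad\Longrightarrow\quad p_{cb}=1 .
\end{equation}
If $w_{bc}>0$ we say that $c$ is \emph{attached} to $b$. By \eqref{eq:consistent}, a page is attached to at most one sheet at $y$. If it is attached to none, it is an \emph{exit page} there.

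Let $\cC$ be the space of bounded functions $f=(f_c)$ on the pages such that $f$, $\partial_rf$ and $\partial_r^2f$ are regular and \eqref{eq:glue} holds on $\Gamma$. The derivative $\partial_r$ always points into the page. Necessarily, $\varphi_b$ is the common trace of $f$ on the pages attached to $b$.

\begin{lemma}\label{lem:exist}
For any gluing data, any $\alpha>0$ and any bounded regular $g$ on the pages, there is $f\in\cC$ with $(\alpha-\bar L_c)f_c=g_c$ and $\|f\|_\infty\le\|g\|_\infty/\alpha$.
\end{lemma}

\begin{proof}
Exhaust $\cU$ by relatively compact open sets $O_j$. Take $\zeta_j\in C_c^\infty(O_j;[0,1])$ equal to one on $O_{j-1}$. Starting from $f^0=0$, we define $f^{j+1}$ as the weak solution of the equation over $O_{j+1}$ that vanishes outside $O_{j+1}$, has a common trace $\varphi_b^{j+1}$ on the pages attached to $b$, and satisfies
\[
\sum_cw_{bc}\partial_rf^{j+1}_c+G_{bb}\varphi^{j+1}_b=-\zeta_j\sum_{b'\ne b}G_{bb'}\varphi^j_{b'},
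\qquad
f_c^{j+1}=\zeta_j\sum_bp_{cb}\varphi_b^j\ \text{ on exit pages}.
\]
To formulate this problem, choose on each page a positive weight, smooth up to $\Gamma$, which equals $w_{bc}$ where $c$ is attached to $b$. Multiply the equation by this weight divided by $\bar D_c$, and integrate by parts in the metric $a^{-1}$. The first condition becomes a natural boundary condition. The resulting form on the pagewise $H^1$ space satisfies G\aa rding's inequality, and its boundary term has the nonnegative coefficient $-G_{bb}$.

The weak maximum principle holds by the argument of \cite[Theorem~8.1]{GT}. Suppose $|f^j|\le k_0:=\|g\|_\infty/\alpha$ and $k_0\le k<\operatorname{ess\,sup}f^{j+1}$. Testing with $v=(f^{j+1}-k)^+$ gives $\|v\|_{H^1}^2\le C\int v|\nabla v|$. By Sobolev's inequality, the measure of $\{\nabla v\ne0\}$ is then bounded below independently of $k$. This is impossible as $k$ increases to the supremum. Applying the argument to both signs gives $|f^{j+1}|\le k_0$. With zero data it gives uniqueness, so the Fredholm alternative gives existence.

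For regularity we use tangential difference quotients, as in \cite[Lemma~3.2]{Marconi}. They preserve the trace constraints, and all $y$-derivatives of the coefficients are locally bounded. Suppose the traces $\varphi^j$ are bounded in $H^{l-1/2}_{\rm loc}(\Gamma)$. On the attached pages, the $y$-derivatives of $f^{j+1}$ up to order $l$ are then bounded in $H^1_{\rm loc}$. Hence $\varphi^{j+1}$ is bounded in $H^{l+1/2}_{\rm loc}$. The uniform bound starts this induction at $l=0$. On each compact set we thus control any fixed number of tangential derivatives for all large $j$. The Dirichlet estimates give the same bounds on exit pages.

A subsequence of the averages $J^{-1}\sum_{J<j\le2J}f^j$ therefore converges to a weak solution $f$ of the full problem. It is smooth in the pages, and all its tangential derivatives are in $H^1_{\rm loc}$ up to $\Gamma$. The equation expresses $\partial_r^2f$ through terms with at most one normal derivative. It follows first that the tangential derivatives of $f$ and $\partial_rf$ are continuous up to $\Gamma$, and then that those of $\partial_r^2f$ are. Differentiating the equation in $r$ gives the remaining power bounds.
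\end{proof}

\section{Tightness and occupation estimates}\label{sec:tight}

Since the rates are bounded, $(Z^\eps,I^\eps)$ can be constructed by Poisson thinning, and it does not explode. On each maximal time interval on which $Z^\eps\in\cO$, the label visits at most one ergodic class. Assign that class to the whole interval. If none is visited, assign the first class of the component in a fixed ordering. Together with $Z^\eps$, this defines a continuous path $X^\eps$ in $\cM$. Whenever $Z^\eps_t\in\cO$ and $I_t^\eps$ is recurrent, the page of $X^\eps_t$ is the class of $I^\eps_t$.

\begin{lemma}\label{lem:occ}
Fix $\alpha>0$. The following hold uniformly in $\eps$, in the initial label, and in the initial position in a compact subset of $\cU$.
\begin{enumerate}[label=(\roman*)]
\item The laws of $X^\eps$ are tight in $C([0,\infty),\cM)$.
\item If $\tau_K$ is the exit time of $Z^\eps$ from $K$, then $\E e^{-\alpha\tau_K}\to0$ as the compact sets $K$ exhaust $\cU$.
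\item $\E\int_0^\infty e^{-\alpha t}\one_{\{Z_t^\eps\notin K\}}\,dt\to0$ as the compact sets $K$ exhaust $\cO$.
\item For each compact $K\subset\cU$ there are $r_K,C>0$ such that, for Borel $\phi\ge0$ supported in $[0,r_K]$,
\[
\E\int_0^\infty e^{-\alpha t}\one_K(Z_t^\eps)\,\phi(r(Z^\eps_t))\,dt\le C\int\phi(r)\,dr .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The processes $Z^\eps$ have bounded coefficients, so they are tight. The page changes only on $\Sigma$. By \eqref{eq:embed}, the oscillation of $X^\eps$ on any interval is therefore at most three times that of $Z^\eps$. This proves (i).

Run $Z^\eps$ on the clock $\int_0^tD_{I_s^\eps}(Z_s^\eps)\,ds$, which is comparable to $t$. It becomes the $\Delta_a$-diffusion with an added bounded drift. By Girsanov's theorem, its law on a bounded time interval has a density, bounded in $L^2$, with respect to that of the $\Delta_a$-diffusion. The latter does not hit thin sets and spends no time in $\Sigma$. This gives (ii) and (iii). Uniformity in the starting point follows from Dini's theorem.

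For (iv) it suffices to take $\phi$ continuous. In a chart, let $s$ be the signed distance to $\Gamma$ and let $\zeta\ge0$ be a cutoff. Let $F''(s)=\phi(|s|)$ with $F(0)=F'(0)=0$. Then $A_\eps(\zeta F)=D_i\zeta\phi(|s|)+O(\|\phi\|_{L^1})$. Apply It\^o's formula and sum over finitely many charts.
\end{proof}

\section{The multiscale boundary-layer corrector}\label{sec:corr}

Fix one side of $\Gamma$, a small collar width $r_0$, and a point $y$. The corrector equation is
\begin{equation}\label{eq:ode}
U''+\eps^{-1}M(y,r)\,U=0 .
\end{equation}
Let $(R,I)$ be the process with generator $\partial_r^2+\eps^{-1}M(y,r)$, reflected at $r_0$. Let $K_\eps(y,r)_{ij}$ be the probability, starting from $(r,i)$, that $I=j$ when $R$ first hits zero. This stochastic matrix solves \eqref{eq:ode}, with $K_\eps(0)=\mathrm{Id}$ and $K_\eps'(r_0)=0$. Hence $K'_\eps(y,0)$ is a Markov generator. Adding the contributions of the two sides, we set
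\[
N_\eps(y):=(K^+_\eps)'(y,0)+(K^-_\eps)'(y,0).
\]
This is the generator of the trace of the label on $\{r=0\}$. The use of trace processes is familiar from metastability \cite{BL}.

\subsection{A holomorphic corrector}

We need an expansion of $N_\eps$, and bounds on tangential derivatives that are uniform in $\eps$. Both come from a solution that is holomorphic in $y$. Put $\delta=\eps^\sigma$, where $\sigma>0$ is a small rational number.

\begin{lemma}\label{lem:corr}
Each $y_0\in\Gamma$ has a connected complex neighbourhood $\cY$ with the following property. For small $\eps$, on each side, there is a matrix solution $U_\eps$ of \eqref{eq:ode} on $[0,2\delta]$ which is holomorphic in $y\in\cY$ and real for real $y$. Uniformly on $\cY$:
\begin{enumerate}[label=(\roman*)]
\item $U_\eps(y,0)=\mathrm{Id}$, $|U_\eps|\le C$, and $\nu^cU'_\eps=0$ at $r=\delta$ for all $c$;
\item $\nu^c_\eps(y):=(\nu^cU_\eps)(y,\delta)\to\nu^c(y,0)$;
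\item for each $J$, the matrix $U_\eps'(y,0)$ equals a power-log sum with bounded holomorphic coefficients, up to $O(\eps^J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $U=Su$ and $U'=Sv$, and put $\Omega=S^{-1}S'=O(r^{1/m-1})$. In block $l$, equation \eqref{eq:ode} becomes
\begin{equation}\label{eq:model}
u_l'=v_l+F_{1,l},\qquad v_l'=-\eps^{-1}r^{\theta_l}B_l(y,0)u_l+F_{2,l},
\end{equation}
with
\begin{equation}\label{eq:pert}
F_{1,l}=-(\Omega u)_l,\qquad
F_{2,l}=-(\Omega v)_l-\eps^{-1}r^{\theta_l}\bigl(B_l-B_l(y,0)\bigr)u_l .
\end{equation}
The zero block has index $0$, with $B_0=0$. Multiply \eqref{eq:pert} by a smooth function of $r/\delta$ which equals one on $[0,2\delta]$ and vanishes beyond $3\delta$. Impose $u(0)=S(y,0)^{-1}$, $v_0(\delta)=0$, and decay at infinity in the blocks $l\ge1$.

The width of layer $l$ is $\ell_l=\eps^{1/(\theta_l+2)}\ge\sqrt\eps$. Put
\[
\omega_l=1+(r/\ell_l)^{1+\theta_l/2},\quad \omega_0=1,\quad \hat r=r+\sqrt\eps,\qquad
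\|(u,v)\|=\max_l\sup_{r\le3\delta}\bigl(\omega_l|u_l|+\hat r|v_l|\bigr).
\]
We claim that the solution of \eqref{eq:model} with $u(0)=0$, and with prescribed forcing supported in $[0,3\delta]$, satisfies
\begin{equation}\label{eq:est}
|F_{1,l}|\le r^{1/m-1},\quad |F_{2,l}|\le r^{1/m-1}\omega_l/\hat r
\qquad\Longrightarrow\qquad \|(u,v)\|\le C\delta^{1/m}.
\end{equation}
In the zero block this follows from $v_0=-\int_r^\delta F_{2,0}$ and $u_0=rv_0+\int_0^r(F_{1,0}-sF_{2,0})\,ds$.

For $l\ge1$, choose a contour in $\mathbb C\setminus(-\infty,0]$ surrounding the spectrum of $-B_l(y,0)$ for all $y\in\cY$. Cauchy's formula reduces the claim to the case where $-B_l(y,0)$ is a scalar $\lambda$ on this contour. Drop the index and pass to $x=r/\ell$ and $\hat x=\hat r/\ell$, replacing $v,F_1,F_2$ by $\ell v,\ell F_1,\ell^2F_2$. The hypotheses become $|F_1|\le r^{1/m}/x$ and $|F_2|\le r^{1/m}\omega/(x\hat x)$.

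The equation $u''=\lambda x^\theta u$ has a decaying solution $\psi$ with $\psi(0)=1$, and a solution $\vartheta$ with $\vartheta(0)=0$ and $\vartheta'(0)=1$. Each is $\sqrt x$ times a modified Bessel function of order $1/(\theta+2)$. Put $\mathsf e(x)=\exp\bigl(\operatorname{Re}\sqrt\lambda\,x^{1+\theta/2}/(1+\theta/2)\bigr)$. For $x\ge1$, the Bessel asymptotics give
\[
|\vartheta|+x^{-\theta/2}|\vartheta'|\le Cx^{-\theta/4}\mathsf e,\qquad
|\psi|+x^{-\theta/2}|\psi'|\le Cx^{-\theta/4}/\mathsf e .
\]
Variation of constants gives $(u,v)=a_1(\psi,\psi')+a_2(\vartheta,\vartheta')$, where
\begin{equation}\label{eq:voc}
a_1=\int_0^x(\vartheta'F_1-\vartheta F_2),\qquad a_2=\int_x^\infty(\psi'F_1-\psi F_2).
\end{equation}
We use $r^{1/m}\le C\delta^{1/m}$ and $\int r^{1/m}dx/x\le C\delta^{1/m}$ on the support of the forcing. They yield
\[
|a_1|+\hat x|a_2|\le C\delta^{1/m}\quad(x\le1),\qquad
|a_1|/\mathsf e+\mathsf e\,|a_2|\le C\delta^{1/m}x^{-1-\theta/4}\quad(x\ge1).
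\]
These bounds imply \eqref{eq:est}.

Since $\eps^{-1}r^{\theta_l+1}\hat r\le C\omega_l^2$, the forcing \eqref{eq:pert} satisfies the hypotheses of \eqref{eq:est} up to a factor $C\|(u,v)\|$. The unforced solution with $u(0)=S(y,0)^{-1}$ is given by $\psi$ in the blocks $l\ge1$ and is constant in the zero block, so its norm is bounded. The cut-off problem is therefore solved by a Neumann series with ratio $O(\delta^{1/m})$. This proves (i) and (ii), because the rows of $u_0$ and $v_0$ are $\nu^cU$ and $\nu^cU'$. Part (iii) is proved in Appendix~\ref{app}.
\end{proof}

\begin{lemma}\label{lem:real}
Let $\sigma$ be small enough and put $E_\eps=U_\eps-\sum_ch^c\nu^c_\eps$. Locally uniformly in real $y$:
\begin{enumerate}[label=(\roman*)]
\item $|E_\eps|+|E_\eps'|=O(\eps^{1/4})$ on $[3\delta/4,7\delta/4]$;
\item $|U_\eps-K_\eps|+|U_\eps'-K_\eps'|=O(\eps^\infty)$ on $[0,3\delta/4]$.
\end{enumerate}
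Moreover, if $i\ne j$ and $h_i^c(y,0)\nu_j^c(y,0)>0$ for some incident page $c$, then $N_\eps(y)_{ij}\to\infty$.
\end{lemma}

\begin{proof}
Choose $\sigma$ so that $\delta\ge\eps^{1/20}$ and $\delta^{n\alpha_{ij}}\ge\eps^{1/8}$ for all exponents in Lemma~\ref{lem:strat}. Condition on the path of $R$. While $R\ge\delta/2$, in a time interval of length $\eps$ the label moves to any given accessible state with probability at least $\eps^{1/8}/C$. The probability that $R$ moves by $\delta/8$ within time $\sqrt\eps$ is $O(\eps^\infty)$.

Suppose $R_0\ge5\delta/8$. Then, except with probability $O(\eps^\infty)$, both of the following happen before $R$ moves by $\delta/8$. Two labels in the same class, suitably coupled and driven by the same $R$, meet. A transient label becomes recurrent. The latter time, stopped when $R$ has moved by $\delta/8$, has mean $O(\eps^{7/8})$.

Bounded solutions of \eqref{eq:ode} give martingales. On $[5\delta/8,15\delta/8]$, the rows of $U_\eps$ belonging to one class therefore differ by $O(\eps^\infty)$. By \eqref{eq:ode}, their second derivatives are $O(\eps^\infty)$. Their first derivatives then agree up to $O(\eps^\infty)$, and are $O(\eps^\infty)$ because $\nu^cU_\eps'(\delta)=0$. Thus the recurrent rows of $E_\eps$ are $O(\eps^\infty)$ on this interval.

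Next, $E_\eps''+\eps^{-1}ME_\eps=-\sum_c(h^c)''\nu_\eps^c=O(\delta^{-2})$. Dynkin's formula up to absorption gives $E_\eps=O(\eps^{7/8}\delta^{-2})$ on $[3\delta/4,7\delta/4]$. The equation then gives $E_\eps''=O(\eps^{-1/8}\delta^{-2})$, and interpolation proves (i).

The coupling argument on $[5\delta/8,r_0]$, with $K_\eps'(r_0)=0$, shows that the recurrent rows of $K_\eps'(\delta)$ are also $O(\eps^\infty)$. The recurrent rows of $U_\eps-K_\eps$ solve a closed system and vanish at zero. Comparison with a multiple of $r$ shows that they are $O(\eps^\infty)$ on $[0,\delta]$. Starting from $r\le3\delta/4$, the process reaches $\delta$ with a transient label only with probability $O(\eps^\infty)$. So all rows are $O(\eps^\infty)$ on $[0,3\delta/4]$. The equation gives the bound on the derivative, proving (ii).

For the last assertion, put $r_1=3\delta/4$. The $j$th column of $K_\eps(r_1)$ tends to $\sum_ch^c(0)\nu_j^c(0)$. Consider
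\[
W(r)=r\sum_ch^c(r)\nu_j^c(0)+\bigl(Cr^{1+1/m}-\eta_\eps r\bigr)\one .
\]
Then $MW=0$, and $W''\ge0$ if $C$ is large. We can choose $\eta_\eps\to0$ so that $W_i\le r_1(K_\eps)_{ij}$ at both ends of $[0,r_1]$, for all $i$. By the maximum principle, this inequality holds throughout the interval. For $i\ne j$ both sides vanish at zero. Therefore $r_1K'_\eps(0)_{ij}\ge\sum_ch_i^c(0)\nu_j^c(0)-\eta_\eps$.
\end{proof}

In particular,
\[
\widetilde N_\eps(y):=(U_\eps^+)'(y,0)+(U_\eps^-)'(y,0)=N_\eps(y)+O(\eps^\infty)\qquad\text{for real }y .
\]
The expansion of $N_\eps$ is thus independent of $r_0$, of $\sigma$ and of the chart.

\subsection{The gluing coefficients}

\begin{proposition}\label{prop:data}
After discarding a thin set, for every $y\in\Gamma$,
\begin{equation}\label{eq:limit}
(1-N_\eps)^{-1}\longrightarrow P=\sum_{b,b'}k^b\,[(1-G)^{-1}]_{bb'}\,\pi^{b'} .
\end{equation}
Here the $b$ are disjoint sets of labels, $\pi^b$ is a law with support $b$, and $G$ is a Markov generator. The vectors $k^b\ge0$ sum to $\one$, and $k^b=1$ on $b$. The matrices $(1-\widetilde N_\eps)^{-1}$ converge uniformly on a complex neighbourhood of each point of $\Gamma$. Finally, $G$ and
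\begin{equation}\label{eq:data}
p_{cb}=\nu^c(y,0)\,k^b,\qquad w_{bc}=\pi^b\,h^c(y,0)
\end{equation}
are gluing data, analytic in $y$.
\end{proposition}

\begin{proof}
The matrix $(1-N_\eps)^{-1}$ is stochastic. For real $y$, it follows that $(1-\widetilde N_\eps)^{-1}$ is bounded and $|\det(1-\widetilde N_\eps)|$ is bounded below. By Lemma~\ref{lem:corr}(iii), the determinant has a leading term $\eps^\gamma(\log\eps)^kd_0(y)$, with $d_0$ holomorphic and not identically zero.

No entry of the adjugate has a term of larger order. Indeed, its leading coefficient would be nonzero at some real $y$, and the inverse would be unbounded there. Discard the zeros of $d_0$. Cramer's rule now gives locally uniform convergence, for complex $y$, to a holomorphic limit $P$.

Fix a real $y$. The resolvent identity and the bound $\|(\alpha-N_\eps)^{-1}\|\le1/\alpha$ show that $(\alpha-N_\eps)^{-1}$ converges for every $\alpha>0$. The limits $P_\alpha$ satisfy the resolvent identity, so they share their range and kernel, and $\alpha P_\alpha$ is stochastic. As $\alpha\to\infty$, we have $\alpha P_\alpha P\to P$. The range and kernel are therefore complementary, and $\alpha P_\alpha$ tends to the corresponding projection $\Pi$.

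Being a stochastic projection, $\Pi$ equals $\sum_bk^b\pi^b$. Here $b$ runs over its ergodic classes, with invariant laws $\pi^b$ and absorption probabilities $k^b$. On the range, in the basis $(k^b)$, we have $P_\alpha=(\alpha-G)^{-1}$ for a matrix $G$. Since $\alpha(\alpha-G)^{-1}$ is stochastic for all $\alpha>0$, this matrix is a generator. This proves \eqref{eq:limit}.

Discard the points where the rank of $P$ drops, so that $\Pi$ is analytic. Then discard the zeros of those entries of $\Pi$, and of those $w_{bc}$, which do not vanish identically. The sheets become locally constant and all coefficients become analytic. The normalizations follow from $\sum_bk^b=\one$ and from $\sum_ch^c=\one$ on each side.

It remains to check \eqref{eq:consistent}. Choose $q$ with $Pq=k^b$, and put $u^\eps=(1-N_\eps)^{-1}q$. Then $u^\eps\to k^b$ and $N_\eps u^\eps$ is bounded. The nonnegative vector
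\[
\Lambda^\eps_i=\sum_j(N_\eps)_{ij}(u_j^\eps-u^\eps_i)^2=\bigl(N_\eps(u^\eps)^2\bigr)_i-2u^\eps_i(N_\eps u^\eps)_i
\]
has a bounded image under $(1-N_\eps)^{-1}$. For $i\in b$ we have $P_{ii}>0$, so $\Lambda_i^\eps$ is bounded.

Suppose $w_{bc}>0$, and choose $i\in b$ with $h_i^c(y,0)>0$. By Lemma~\ref{lem:real}, $(N_\eps)_{ij}\to\infty$ for every $j\ne i$ with $\nu_j^c(y,0)>0$. Hence $k^b_j=k^b_i=1$ for these $j$, and $p_{cb}=1$.
\end{proof}

From now on $\Sigma'$ is fixed, and $\cC$ refers to these gluing data. For $f\in\cC$ write
\[
\langle f\rangle_i(z)=\sum_ch^c_i(z)f_c(z)\quad(z\in\cO),\qquad
\langle f\rangle_i(y)=\sum_bk_i^b(y)\varphi_b(y)\quad(y\in\Gamma).
\]

\subsection{Corrected test functions}

\begin{lemma}\label{lem:test}
Let $g:\cO\to\R^n$ be bounded and regular, let $f\in\cC$ solve $(\alpha-\bar L_c)f_c=\bar g_c$, and let $K\subset\cU$ be compact. For $\sigma$ small enough, there are functions $\Phi^\eps$, of class $C^1$ near $K$ and $C^2$ off $\Gamma$, such that:
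\begin{enumerate}[label=(\roman*)]
\item $\limsup_{\eps\to0}\sup_K|\Phi^\eps|\le\|f\|_\infty$;
\item $\Phi^\eps\to\langle f\rangle$ uniformly on $K\cap\Gamma$ and on compact subsets of $K\setminus\Gamma$;
\item on $K\setminus\Gamma$,
\begin{equation}\label{eq:error}
\bigl|((A_\eps-\alpha)\Phi^\eps+g)_i\bigr|\le o(1)+\phi_\eps(r)+C\one_{\{r\le2\delta\}}|\nabla\Phi_i^\eps| ,
\end{equation}
where $o(1)$ is uniform, $\phi_\eps$ is supported in $[0,2\delta]$, and $\int\phi_\eps\,dr\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Values on the binding.} On $\Gamma$, put $\varphi=\sum_bk^b\varphi_b$ and $\gamma=\sum_ch^c(y,0)\partial_rf_c(y,0)$, where the second sum covers both sides. By \eqref{eq:glue}, $\pi^b\gamma=-\sum_{b'}G_{bb'}\varphi_{b'}$. Hence $P(\varphi+\gamma)=\varphi$. In each chart define
\[
\varphi^\eps=(1-\widetilde N_\eps)^{-1}(\varphi+\gamma).
\]
Proposition~\ref{prop:data} and Cauchy's estimates give
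\begin{equation}\label{eq:match}
\widetilde N_\eps\varphi^\eps+\gamma=\varphi^\eps-\varphi\longrightarrow0,
\qquad \nu^c_\eps\varphi^\eps\longrightarrow f_c(y,0),
\end{equation}
together with all $y$-derivatives. Cauchy's estimates also bound the $y$-derivatives of $U_\eps$.

Cover the part of $\Gamma$ near $K$ by finitely many charts, with a common $m$ and $\sigma$. We write $\{\cdot\}$ for chartwise expressions patched by a fixed partition of unity in $y$. Patching commutes with $\partial_r^2+\eps^{-1}M$.

\emph{The outer correction.} Let $\eta(r)$ be a fixed collar cutoff, equal to one near zero. Put
\[
f_c^\eps=f_c+\eta(r)\{\nu_\eps^c\varphi^\eps-f_c(y,0)\},\qquad F^\eps=\sum_ch^cf_c^\eps .
\]
Then $f^\eps-f\to0$ with all derivatives, and $MF^\eps=0$. Define the affine operator
\[
(\cA F)_i=\Delta_aF_i+D_i^{-1}(V_i\cdot\nabla F_i-\alpha F_i+g_i).
\]
The quantity to be estimated in \eqref{eq:error} is $D_i(\cA\Phi^\eps+\eps^{-1}M\Phi^\eps)_i$. Since $F_i^\eps=f_c^\eps$ for $i\in c$,
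\[
\nu^c\cA F^\eps=\bar D_c^{-1}\bigl((\bar L_c-\alpha)f_c^\eps+\bar g_c\bigr)=o(1).
\]
Inverting $M$ on its range, we obtain $\Psi^\eps$ with $M\Psi^\eps=-\cA F^\eps+o(1)$ uniformly. By \eqref{eq:block} and regularity, $\Psi^\eps$ and its first two derivatives are $O(r^{-C_0})$, with $C_0$ independent of $\sigma$. Decrease $\sigma$ so that $\eps\delta^{-C_0-2}\to0$.

\emph{The layer correction.} Let $\chi$ be a smooth function of $r/\delta$ which equals one for $r\le\delta$ and zero for $r\ge3\delta/2$. Set
\[
\Phi^\eps=F^\eps+\eps(1-\chi)\Psi^\eps+\chi\{E_\eps\varphi^\eps\}.
\]
Where $\chi=0$, the error tends to zero uniformly. For $r\le\delta$, the function $\Phi^\eps$ equals
\[
\Phi^\eps_{\rm in}=\sum_ch^c\bigl(f_c-f_c(y,0)\bigr)+\{U_\eps\varphi^\eps\}.
\]
The first term lies in $\ker M$ and has second normal derivative $O(r^{1/m-1})$. The second term solves \eqref{eq:ode}. Thus $(\partial_r^2+\eps^{-1}M)\Phi^\eps_{\rm in}=O(r^{1/m-1})$ on $(0,2\delta]$.

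For $\delta\le r\le3\delta/2$, we have $\Phi^\eps=\Phi_{\rm in}^\eps+(1-\chi)(\eps\Psi^\eps-\{E_\eps\varphi^\eps\})$. Both $M\Psi^\eps$ and $(\partial_r^2+\eps^{-1}M)\{E_\eps\varphi^\eps\}$ equal
\[
-\sum_c(h^c)''f_c^\eps(y,0)+O(r^{1/m-1}),
\]
so their singular parts cancel. The terms involving derivatives of $\chi$ or of $\eps\Psi^\eps$ are $o(1)$, by Lemma~\ref{lem:real}(i) and the choice of $\sigma$.

Throughout the layer the tangential second derivatives are bounded, and the first-order terms are $O(|\nabla\Phi_i^\eps|)$. This proves \eqref{eq:error} with $\phi_\eps=Cr^{1/m-1}\one_{\{r\le2\delta\}}$.

\emph{Matching the normal derivatives.} The traces from the two sides both equal $\{\varphi^\eps\}$. By \eqref{eq:match}, the two inward derivatives add up to $\beta_\eps=\{\varphi^\eps-\varphi\}$, which tends to zero in $C^2$. On each side subtract $\frac12\beta_\eps(y)\eps^2\varrho(r/\eps^2)$, where $\varrho$ is smooth, supported in $[0,1]$, and satisfies $\varrho(0)=0$ and $\varrho'(0)=1$. This makes $\Phi^\eps$ of class $C^1$ and adds $o(1)$ to $\int\phi_\eps$.

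Assertion (ii) is now immediate. Assertion (i) follows from Lemma~\ref{lem:real}, which gives $\|U_\eps\|\le1+o(1)$ on $[0,7\delta/4]$.
\end{proof}

\section{Convergence to the open-book diffusion}\label{sec:conv}

Let $\cR^\eps_\alpha g(z,i)=\E_{z,i}\int_0^\infty e^{-\alpha t}g(Z_t^\eps,I_t^\eps)\,dt$.

\begin{proposition}\label{prop:res}
Let $g:\cO\to\R^n$ be bounded and regular, and let $\alpha>0$. The equation $(\alpha-\bar L_c)f_c=\bar g_c$ has a unique solution $f=:\cR_\alpha\bar g$ in $\cC$. Moreover,
\[
\cR_\alpha^\eps g\longrightarrow\langle\cR_\alpha\bar g\rangle
\]
uniformly on compact subsets of $\cO$ and on compact subsets of $\Gamma$.
\end{proposition}

\begin{proof}
A solution exists by Lemma~\ref{lem:exist}. Let $f$ be any solution, fix $K$, and take $\Phi^\eps$ from Lemma~\ref{lem:test}. For fixed $\eps$, its second normal derivative is $O(r^{1/m-1})$. Mollification in the signed normal variable and Lemma~\ref{lem:occ}(iv) therefore justify It\^o's formula for $\Phi^\eps$ and for its square.

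The last term of \eqref{eq:error} need not be small in $L^1(dr)$, so we bound it by an energy estimate. Put
\[
J_\eps=\E\int_0^{\tau_K}e^{-\alpha t}|\nabla\Phi^\eps|^2(Z_t^\eps,I_t^\eps)\,dt<\infty .
\]
Componentwise, $A_\eps(\Phi^\eps)^2\ge2\Phi^\eps A_\eps\Phi^\eps+C^{-1}|\nabla\Phi^\eps|^2$. It\^o's formula, \eqref{eq:error} and Lemma~\ref{lem:occ}(iv) give $J_\eps\le C+CJ_\eps^{1/2}$, so $J_\eps\le C$. By Cauchy--Schwarz, the expected discounted integral of \eqref{eq:error} up to $\tau_K$ is at most
\[
o(1)+C\int\phi_\eps\,dr+C(\delta J_\eps)^{1/2}\longrightarrow0 .
\]
It\^o's formula for $e^{-\alpha t}\Phi^\eps$ now yields
\[
|\cR_\alpha^\eps g-\Phi^\eps|\le o(1)+\bigl(\|f\|_\infty+\|g\|_\infty/\alpha\bigr)\,\E e^{-\alpha\tau_K}.
\]
Let $\eps\to0$, and then let $K$ exhaust $\cU$, using Lemma~\ref{lem:occ}(ii). This proves convergence to $\langle f\rangle$. Since $f$ was an arbitrary solution, it also proves uniqueness.
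\end{proof}

Every regular function $(g_c)$ on the pages is the average of the regular vector $\sum_ch^cg_c$. By Lemma~\ref{lem:occ}(iii), $\cR_\alpha$ therefore extends to all bounded continuous functions on the pages, by bounded and locally uniform approximation. The approximating solutions converge uniformly over compact subsets of $\cU$, so their values $\varphi_b$ converge too. The same estimate shows that
\begin{equation}\label{eq:moving}
\cR_\alpha^\eps g^\eps\longrightarrow\langle\cR_\alpha\bar g\rangle
\end{equation}
in the sense of Proposition~\ref{prop:res}, whenever $g^\eps\to g$ boundedly and locally uniformly on $\cO$ with $g$ continuous.

\begin{theorem}\label{thm:main}
Suppose Assumption~\ref{ass} holds. Start $(Z^\eps,I^\eps)$ at $(z,i)$, where $z$ is outside the closed thin set $\Sigma'$. Then $X^\eps$ converges in law in $C([0,\infty),\cM)$ as $\eps\to0$.

The limit $X$ is the diffusion with page operators $\bar L_c$ and gluing conditions \eqref{eq:glue}, with coefficients given by \eqref{eq:limit} and \eqref{eq:data}. Precisely, its law is determined by the Markov property in resolvent form,
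\begin{equation}\label{eq:law}
\E\int_{0=t_0<t_1<\dots<t_k}\prod_{j=1}^ke^{-\alpha_j(t_j-t_{j-1})}g_j(X_{t_j})\,dt_1\cdots dt_k
=\bigl\langle\cR_{\alpha_1}\bigl(g_1\cR_{\alpha_2}(g_2\cdots\cR_{\alpha_k}g_k)\bigr)\bigr\rangle_i(z),
\end{equation}
valid for all $k\ge1$, $\alpha_j>0$ and $g_j\in C_b(\cM)$.
\end{theorem}

\begin{proof}
The indicator of the transient labels has zero average on every page. By Proposition~\ref{prop:res}, the expected discounted time spent with a transient label tends to zero.

Put $\tilde g_j(z,i)=\sum_ch_i^c(z)g_j(z,c)$. Whenever $Z^\eps_t\in\cO$ and the label is recurrent, $g_j(X_t^\eps)=\tilde g_j(Z_t^\eps,I_t^\eps)$. By the Markov property of $(Z^\eps,I^\eps)$, the left side of \eqref{eq:law} for $X^\eps$ therefore equals
\[
\cR^\eps_{\alpha_1}\bigl(\tilde g_1\cR^\eps_{\alpha_2}(\tilde g_2\cdots\cR^\eps_{\alpha_k}\tilde g_k)\bigr)(z,i)+o(1).
\]
Applying \eqref{eq:moving} $k$ times shows that this tends to the right side of \eqref{eq:law}.

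By Lemma~\ref{lem:occ}(i) the laws of $X^\eps$ are tight, and we have shown that every limit point satisfies \eqref{eq:law}. Uniqueness of Laplace transforms and continuity of paths determine its finite-dimensional distributions. Hence there is only one limit point.
\end{proof}

In particular, the solutions of $\partial_tu=A_\eps u$ with bounded continuous initial data independent of the label converge at every $(t,z)$ with $z\notin\Sigma'$. We next identify the gluing conditions in the situation of \cite{FK}.

\begin{corollary}\label{cor:FK}
Let $y\in\Gamma$, and suppose that one side carries a single page, denoted by $0$. Then there is a single sheet, and \eqref{eq:glue} reduces to continuity of $f$ and
\[
\partial_rf_0+\sum_{c\ne0}w_c\,\partial_rf_c=0,\qquad \sum_{c\neq0}w_c=1 .
\]
Suppose in addition that $Q$ is continuous at $y$ and irreducible on that side. Suppose also that, at $y$ and on the other side, the labels are partitioned into the same two ergodic classes $c_1,c_2$. Then, whatever the orders of vanishing of the rates,
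\[
w_c=\frac{\sum_{i\in c}D_i(y)\mu_i^0(y,0)}{\sum_{i=1}^nD_i(y)\mu^0_i(y,0)} .
\]
\end{corollary}

\begin{proof}
Since $h^0=\one$, we have $w_{b0}=1$ for every sheet. By \eqref{eq:consistent} there is only one sheet. Hence $G=0$ and $P=\one\pi$, which proves the first assertion.

For the second, let $r$ be signed and positive on the irreducible side. Let $p^\eps$ be a stationary density of $\partial_r^2+\eps^{-1}M(y,r)$ with reflection at $\pm r_0$. Its spatial marginal is uniform, so we may normalize it by $\sum_ip_i^\eps=1$. It solves $p''+\eps^{-1}pM=0$. Integrating against $K_\eps^\pm$ gives $p^\eps(0)N_\eps=0$, so $p^\eps(0)\to\pi$ by \eqref{eq:limit}.

Rescale by $\sqrt\eps$ around any points $r_\eps\to0$. Every limit is a bounded solution on $\R$ of $p''+pM(y,0)=0$, and hence a constant invariant law. Writing $m_j=\sum_{i\in c_j}p^\eps_i$, we deduce that $p^\eps=\sum_jm_j\nu^{c_j}(y,0)+o(1)$ uniformly on shrinking neighbourhoods of zero.

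Let $\theta$ be the least order of vanishing of a rate between the two classes. On such neighbourhoods,
\[
m_1''=\eps^{-1}(r^+)^\theta\bigl(\kappa_1m_1-\kappa_2m_2+o(1)\bigr),
\]
where $\kappa_1,\kappa_2\ge0$ are the leading coefficients of the averaged rates and $\kappa_1+\kappa_2>0$. Rescale by $\eps^{1/(\theta+2)}$. Every limit $q$ of $m_1-\kappa_2/(\kappa_1+\kappa_2)$ is bounded and solves $q''=(\kappa_1+\kappa_2)(x^+)^\theta q$. Then $q^2$ is convex and bounded, so $q$ is constant and hence zero.

Thus $w_{c_1}=\pi(c_1)=\kappa_2/(\kappa_1+\kappa_2)$. Under $\nu^0(y,r)$ the fluxes between the two classes balance, so $\nu^0(y,0)$ gives $c_1$ the same mass. Finally, $\nu^0_i\propto D_i\mu_i^0$.
\end{proof}

\begin{remark}[Jumps at the binding]
Take $n=3$, $a=\mathrm{Id}$, $D_i=1$, $\kappa>0$ and a rational $s\in(0,1)$. With $r=|z_1|\wedge1$, let the nonzero rates be
\[
Q_{12}=r^s,\quad Q_{21}=1\quad(z_1>0),\qquad\qquad
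Q_{21}=\kappa,\quad Q_{23}=\kappa r^s\quad(z_1\le0).
\]
For $\kappa=1$ they are continuous. The pages are $\{1,2\},\{3\}$ on the right and $\{1\},\{3\}$ on the left.

Let $u_\kappa$ solve $u''=\kappa\eps^{-1}(1+r^s)u$ with $u(0)=1$ and $u'(r_0)=0$. Then $u_\kappa(x\sqrt{\eps/\kappa})$ lies between $0$ and $2e^{-x}$ and tends to $e^{-x}$. On the right, the difference of the first two components of a solution of \eqref{eq:ode} with the Neumann condition at $r_0$ is a multiple of $u_1$. On the left, we integrate the equation for the second component against $u_\kappa$. The nonzero off-diagonal entries of $N_\eps$ at $z_1=0$ are found to be
\begin{gather*}
N_{12}=\frac1\eps\int r^su_1\sim\gamma_s\,\eps^{(s-1)/2},\qquad
N_{23}=\frac\kappa\eps\int r^su_\kappa\sim\gamma_s\Bigl(\frac\eps\kappa\Bigr)^{(s-1)/2},\\
N_{21}=\frac1\eps\int u_1+\frac\kappa\eps\int u_\kappa\sim(1+\sqrt\kappa)\,\eps^{-1/2},
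\qquad \gamma_s:=\int_0^\infty x^se^{-x}dx .
\end{gather*}
This chain spends a vanishing fraction of time in state $2$. Eliminating that state leaves the rate
\[
\frac{N_{12}N_{23}}{N_{21}+N_{23}}\sim\frac{\gamma_s^2\,\kappa^{(1-s)/2}}{1+\sqrt\kappa}\;\eps^{s-1/2}
\]
from $1$ to $3$. There are three regimes.
\begin{itemize}
\item For $s>1/2$, the two sheets $\{1\}$ and $\{3\}$ do not communicate.
\item For $s=1/2$, they are coupled by $G_{13}=\frac\pi4\kappa^{1/4}/(1+\sqrt\kappa)$.
\item For $s<1/2$, the only sheet is $\{3\}$, and the pages containing label $1$ are exit pages.
\end{itemize}
The functions $\mu^c$ and $h^c$ do not depend on $\kappa$, while $G_{13}$ does. They therefore do not determine the limit.
\end{remark}

\begin{remark}[Lipschitz rates do not suffice]\label{rem:fail}
Take $d=1$, $n=2$, $a=D_i=1$ and $V_i=0$. Let both rates vanish for $z\ge0$. For $z<0$, let $Q_{12}=|z|\wedge1$, and let $Q_{21}$ be piecewise linear, between $Q_{12}$ and $2Q_{12}$, and equal to $\lambda|z|$ near zero. Take $g=\one_{\{z>0,\,i=1\}}$. Corollary~\ref{cor:FK} gives $w_1=\lambda/(1+\lambda)$. Solving the three page equations gives $\cR_1^\eps g(0,1)\to w_1/2$. This limit is $1/4$ for $\lambda=1$ and $1/3$ for $\lambda=2$.

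Now alternate between these two slopes. At stage $j$, choose $\eps_j<\eps_{j-1}/2$ so that the resolvent is within $1/100$ of its limit. Then switch the slope at zero by changing $Q_{21}$ only on $(-t_j,0)$, with $t_j\le2^{-j}\eps_j/200$. For small $t_j$ this can be done with Lipschitz constant at most $3$. Together, this change and all later ones alter the resolvent at $\eps_j$ by at most $2\sum_{l\ge j}t_l/\eps_j\le1/100$.

The limiting rates are Lipschitz, and $\cR_1^\eps g(0,1)$ does not converge. Hence neither does $X^\eps$.
\end{remark}

\appendix
\section{The expansion in Lemma~\ref{lem:corr}}\label{app}

We use composite expansions, as in the method of matched asymptotics \cite{Ilin}. All coefficients take values in the bounded holomorphic functions on $\cY$, and we suppress $y$.

A \emph{monomial} is a function $x^p(\log x)^k$ with $p\in m^{-1}\mathbb Z$ and $k\ge0$ an integer. A \emph{profile} is a smooth function on $(0,\infty)$ with termwise differentiable asymptotic expansions in monomials at $0$ and at $\infty$. A \emph{composite} is a finite sum of terms $\eps^\gamma(\log\eps)^kg(r/\eps^s)$, where $g$ is a profile and $\gamma$ and $s>0$ are rational. Derivatives and primitives of profiles are profiles. A monomial in $r/\eps^s$ can be rewritten as a composite at any other scale.

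For every profile $g$ and every irrational $\kappa$, there is a finite combination $p$ of monomials such that
\begin{equation}\label{eq:split}
g(x)=p(x)+O(x^{-\kappa})\qquad\text{on all of }(0,\infty).
\end{equation}
To obtain $p$, collect the terms at $0$ with exponent below $-\kappa$ and the terms at $\infty$ with exponent above $-\kappa$.

\begin{lemma}\label{lem:composite}
Let $J>0$.
\begin{enumerate}[label=(\roman*)]
\item The product of two composites is uniformly within $O(\eps^J)$ of a composite.
\item Let $T=\partial_r^2+\eps^{-1}r^{\theta_l}B_l(y,0)$, with $l\ge1$. For each composite $F$ there is a composite $u$ such that $\|Tu-F\|_{L^1(0,1)}=O(\eps^J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Products at a single scale are exact. For scales $\ell\ll\ell'$, apply \eqref{eq:split} to $g_1(r/\ell)$ with $\kappa$ and to $g_2(r/\ell')$ with $-\kappa$. Then
\[
g_1g_2=p_1g_2+g_1p_2-p_1p_2+O\bigl((\ell/\ell')^\kappa\bigr).
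\]
The first three terms are composites, and $\kappa$ can be taken arbitrarily large.

(ii) Write $\theta=\theta_l$ and $B=B_l(y,0)$. We first show that $\partial_x^2+x^\theta B$ maps profiles onto profiles. Solve formally at $0$ by repeatedly inverting $\partial_x^2$, and at $\infty$ by repeatedly inverting $x^\theta B$. Borel's lemma reduces the problem to a right side that vanishes to infinite order at both ends. For such a right side, \eqref{eq:voc} gives a solution that decays rapidly at infinity with all its derivatives. Near zero, it differs by a flat function from a homogeneous solution, which is a convergent series in $x^{1/m}$. So it is a profile. Likewise, $\psi$ is a profile.

Now let $F=g(r/\ell')$, and put $x=r/\ell'$. Then
\[
T=(\ell')^{-2}(\partial_x^2+t\,x^\theta B),\qquad t=(\ell'/\ell_l)^{\theta+2}.
\]
If $t=1$, the previous paragraph solves the equation exactly. Otherwise one of $t$ and $1/t$ is a positive power of $\eps$; call it $\tau$. Inverting the dominant part of $T$ repeatedly, $k$ times, leaves a residual $\tau^kg_k(x)$ with $g_k$ a profile.

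Split $g_k$ by \eqref{eq:split} with $0<\kappa<1$. The remainder contributes $O(\tau^k)$ in $L^1(0,1)$. Rewrite the monomials at scale $\ell_l$, where the equation can be solved exactly. Taking $k$ large finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:corr}(iii)]
We first note two facts about values of composites. If a composite has a limit as $r\to0$ for each $\eps$, that limit is the constant term of its expansion in $r$, and so is a power-log sum. The value of a composite at $r=\delta$ is a power-log sum up to $O(\eps^J)$, for any $J$.

We show by induction that each term of the Neumann series can be approximated by composites to any order in $\eps$, uniformly on $(0,3\delta)$. The unforced solution is itself a composite. Suppose one term has the property. Expand the coefficients in \eqref{eq:pert} in powers of $r^{1/m}$. The cutoff is a composite supported where $r\le3\eps^\sigma$. By Lemma~\ref{lem:composite}(i), the next forcing $(F_1,F_2)$ is within $O(\eps^J)$ in $L^1(0,1)$ of composites $(F_1^J,F_2^J)$, for any $J$.

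In the zero block, the next term is obtained by two integrations, from $\delta$ and from $0$. The two facts above show that it has the property.

In a block $l\ge1$, use Lemma~\ref{lem:composite}(ii) to find $u^J$ with $Tu^J=F_2^J+(F_1^J)'+O(\eps^J)$, and put $v^J=(u^J)'-F_1^J$. This pair solves \eqref{eq:model} with a forcing that differs from $(F_1,F_2)$ by $O(\eps^J)$ in $L^1(0,1)$. In particular it is continuous up to $r=0$. Subtract the decaying homogeneous solution with initial value $u^J(0)$, which is a composite. We may thus assume that $u^J(0)=0$.

The operator defined by \eqref{eq:voc} maps $L^1(0,1)$ to $L^\infty(0,1)$ with norm $O(\eps^{-C})$, where $C$ does not depend on $J$. The true term therefore differs from $(u^J,v^J)$ by $O(\eps^{J-C})$ plus a homogeneous solution whose first component vanishes at zero. This homogeneous solution is given by $\vartheta$, and at $r=1$ it is bounded by a power of $\eps$. By the exponential growth of $\vartheta$, it is $O(\eps^\infty)$ on $(0,1/2)$. This completes the induction.

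The tail of the Neumann series after $k$ terms is $O(\eps^{-1/2}\delta^{k/m})$ uniformly. Hence $v$ itself can be approximated uniformly by composites to any order. Since $U_\eps'(y,0)=S(y,0)v(0)$, the assertion follows.
\end{proof}

\end{document}
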